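\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{A discrepancy theorem for multi-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haxell's theorem guarantees a copy of $K_r$ in every $r$-partite graph with parts of size $n$ and minimum degree at least $(r-3/2)n$.
We prove a Beck--Fiala type strengthening of it.
If the minimum degree exceeds $(r-3/2)n$, then for any family of sets covering each vertex at most $t$ times, some copy of $K_r$ meets every set in its fair share of vertices, up to an error depending only on $n$ and $t$.
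No such bound holds at minimum degree exactly $(r-3/2)n$.
As an application, given $n-o(n)$ graphs on the same parts with minimum degree at least $(r-3/2+\epsilon)n$, we find vertex-disjoint copies of $K_r$, one in each graph, all of which are nearly fair.
The number of parts is arbitrary throughout.
\end{abstract}

\section{Introduction}

\noindent For a graph $G$, let $\delta(G)$ and $\Delta(G)$ be its minimum and maximum degree.
Tur\'{a}n's theorem determines how many edges force a clique of given order.
Bollob\'{a}s, Erd\H{o}s and Straus \cite{BESt} solved the same problem inside a complete $r$-partite graph.
Chen, Lu and Yuan \cite{CLY} proved the corresponding stability theorem and used it to settle a conjecture of Han and Zhao on $k$ vertex-disjoint cliques, for fixed $r$ and $k$.

We study the minimum degree form of these questions, with no restriction on $r$.
It is convenient to pass to complements.
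Let $H$ be a graph whose vertex set $V$ is partitioned into \emph{parts} $V_1,\ldots,V_r$.
An \emph{independent transversal} of $H$ is an independent set with exactly one vertex in each part.
If $H$ consists of the non-edges between different parts of an $r$-partite graph $G$, then its independent transversals are the copies of $K_r$ in $G$.
When all parts have size $n$, we have $\Delta(H)=(r-1)n-\delta(G)$.

The problem goes back to Bollob\'{a}s, Erd\H{o}s and Szemer\'{e}di \cite{BESz}, whose conjecture was confirmed by Haxell.

\begin{theorem}[Haxell \cite{Hax01}]\label{haxell}
If every part is non-empty and has size at least $2\Delta(H)$, then $H$ has an independent transversal.
\end{theorem}

Szab\'{o} and Tardos \cite{ST} showed that the bound is sharp.
One often needs more than existence: the transversal should resemble a random one.
For $a:V\to\R$ and $X\subseteq V$, write $a(X)=\sum_{v\in X}a(v)$.
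If the parts have size $s$, then a uniformly random transversal has expected weight $a(V)/s$.

\begin{theorem}[Aharoni, Berger and Ziv \cite{ABZ}]\label{abz}
If all parts have size $s\geq 2\Delta(H)$, then for every $a:V\to\R$ there is an independent transversal $T$ with $a(T)\geq a(V)/s$.
\end{theorem}

This controls one function.
When $H$ has no edges, the method of Beck and Fiala \cite{BF} controls any number of functions at once, with an error depending only on the sparsity of the system.
That method fixes vertices one at a time.
It does not combine with Theorem~\ref{haxell}, since fixing one vertex may rule out half of another part.
Our main result shows that the two conclusions can nevertheless be obtained together.

\begin{theorem}[Multi-partite Discrepancy Theorem]\label{main}
Let $0<\epsilon\leq 1$, and let $H$ have parts $V_1,\ldots,V_r$ of size $s\geq(2+\epsilon)\Delta(H)$.
Let $a_j:V\to\R$, $j\in J$, be finitely many functions with
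\[
\sum_{j\in J}\max_{v\in V_i}|a_j(v)|\leq t\qquad\text{for every } i\in[r].
\]
Then $H$ has an independent transversal $T$ such that
\[
\left|a_j(T)-\frac{a_j(V)}{s}\right|\leq\frac{30st}{\epsilon}\qquad\text{for every } j\in J.
\]
\end{theorem}

The error does not depend on the number of parts, the number of functions, or the sizes of their supports.
For cliques the theorem takes the following form.

\begin{corollary}\label{fair}
Let $G$ be an $r$-partite graph with parts of size $n$ and $\delta(G)>(r-3/2)n$.
Let $\cS$ be a family of vertex sets such that each vertex lies in at most $t$ of them.
Then $G$ has an $r$-vertex clique $K$ with $\big||K\cap S|-|S|/n\big|\leq 15n^3t$ for all $S\in\cS$.
\end{corollary}

\noindent{\bf Remark.}
Theorems~\ref{haxell} and~\ref{abz} allow $\delta(G)=(r-3/2)n$, but Corollary~\ref{fair} does not, even for a single set.

\medskip

\noindent{\bf Example.}
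Let $n$ be even and split each $V_i$ into halves $A_i$ and $B_i$.
Remove from the complete $r$-partite graph all edges between $B_i$ and $A_{i+1}$, with indices modulo $r$.
The minimum degree is $(r-3/2)n$.
A copy of $K_r$ that meets $B_i$ must meet $B_{i+1}$.
So it meets $S=\bigcup_iA_i$ in $0$ or $r$ vertices, while $|S|/n=r/2$.

\medskip

For a single function, a bound of this kind follows from Theorem~\ref{abz} and the theorem of Buys, Kang and Ozeki \cite{BKO} that, for $s>2\Delta(H)$, independent transversals are connected by single-vertex changes.
We are not aware of an earlier bound that is independent of both $r$ and $|J|$.
We do not know whether the factor $s$ in Theorem~\ref{main} is needed.

Our main application concerns vertex-disjoint cliques.
The central problem here is the strong colouring conjecture (see \cite{ABZ}).

\begin{conjecture}\label{scc}
An $r$-partite graph with parts of size $n$ and minimum degree at least $(r-3/2)n$ contains $n$ vertex-disjoint copies of $K_r$.
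\end{conjecture}

Haxell \cite{Hax08} proved this for large $n$ under the condition $\delta(G)\geq(r-15/11+\epsilon)n$.
Lo and Sanhueza-Matamala \cite{LS} proved it for $\delta(G)\geq(r-3/2+\epsilon)n$ when $n$ is large in terms of $r$.
More is true if every vertex has only $o(n)$ non-neighbours in each other part; see Loh and Sudakov \cite{LohS}, Glock and Sudakov \cite{GS} and Zhang \cite{Zhang}.

We obtain an almost perfect packing for arbitrary $r$, in which each clique has its own host graph and each clique is nearly fair.

\begin{theorem}\label{packing}
For all $\epsilon>0$ and $t\geq1$ there is $n_0$ such that the following holds for all $n\geq n_0$ and all $r$.
Let $k\leq n-n^{0.95}$, and let $G_1,\ldots,G_k$ be $r$-partite graphs with the same parts of size $n$ and with $\delta(G_c)\geq(r-3/2+\epsilon)n$.
Let $\cS$ be a family of vertex sets of size at least $n^2$ such that each vertex lies in at most $t$ of them.
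Then there are disjoint sets $T_1,\ldots,T_k$ such that $T_c$ is an $r$-vertex clique of $G_c$ and
\[
|T_c\cap S|=(1\pm\epsilon)|S|/n\qquad\text{for all } c\in[k]\text{ and } S\in\cS.
\]
\end{theorem}

By \cite{ST}, the constant $3/2$ is best possible even for $k=1$.
Repeated use of Theorem~\ref{haxell} gives only about $2\epsilon n$ cliques.
Theorem~\ref{packing} leaves some vertices uncovered, so it does not prove Conjecture~\ref{scc}.

To prove Theorem~\ref{main}, we put a price on each part and on each function.
The prices define a weight on every vertex, and a degree argument produces an equilibrium.
For this we need a version of Theorem~\ref{abz} that treats all weight functions coherently, and we construct it as a polyhedral cycle.
The topological approach to independent transversals is due to Aharoni and Haxell \cite{AH} and Meshulam \cite{Mes}.
The idea of exchanging vertices for vertices of maximum weight comes from \cite{ABZ}; see also Graf, Harris and Haxell \cite{GHH}.
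Our use of the degree is modelled on complementarity problems \cite{CPS}.

Section~\ref{prelim} collects notation and standard tools.
Section~\ref{cycle} constructs the cycle, and Section~\ref{proof} proves Theorem~\ref{main}.
Corollary~\ref{fair} and Theorem~\ref{packing} are deduced in Section~\ref{apps}.

\section{Preliminaries}\label{prelim}

\subsection{Definition and Notation}

\noindent We write $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$, and apply this to vectors coordinatewise.
For $W\subseteq V$, we regard $\R^W$ as a coordinate subspace of $\R^V$.
The set of vertices with a neighbour in $X$ is $N(X)$.

All chains have coefficients modulo $2$.
Let $\I(W)$ be the vector space with basis the independent subsets of $W$, including the empty set.
It is graded by size and has boundary $\partial\sigma=\sum_{v\in\sigma}(\sigma\setminus\{v\})$.
The \emph{terms} of a chain are the sets with non-zero coefficient.

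A \emph{polyhedral $j$-chain} is a finite sum of $j$-dimensional convex polyhedra, where two sums are identified if they agree after subdivision.
Its boundary is also written $\partial$.
We use the same letter for a chain and its closed support.
The chain is \emph{conic} if it is a sum of cones with apex $0$.

For a conic chain $Y$ in $\R^V_{\geq0}$ and a non-zero $\xi\in\R^V_{\geq0}$, let $Y*\xi$ be obtained by adding $\xi$ as a generator to each cone, omitting the cones whose dimension does not increase.
This is the usual cone construction in the simplex of directions, so
\begin{equation}\label{join}
\partial(Y*\xi)=Y+(\partial Y)*\xi .
\end{equation}

Let $C$ be a compact polyhedral $D$-chain and let $F:C\to\R^D$ be continuous.
The \emph{degree} modulo $2$ of $F$ is defined and locally constant on $\R^D\setminus F(\partial C)$, and it vanishes outside $F(C)$.
It equals $1$ at a point with a single preimage near which $C$ is a $D$-ball and $F$ is a homeomorphism.

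We also use two facts on semialgebraic sets \cite{BCR}.
A semialgebraic map does not increase dimension, and it lowers dimension if all its non-empty fibres are infinite.
A connected open subset of $\R^D$ stays connected when a relatively closed semialgebraic set of dimension at most $D-2$ is removed.

The next lemma is the rounding argument of Beck and Fiala.

\begin{lemma}\label{round}
Let $a_j:V\to\R_{\geq0}$ and $\alpha_{ji}=\max_{V_i}a_j$, and suppose $\sum_j\alpha_{ji}\leq1$ for all $i$.
If $x\geq0$ and $x(V_i)=1$ for all $i$, then the support of $x$ contains a transversal $T$ with $a_j(T)\leq\langle a_j,x\rangle+1$ for all $j$.
\end{lemma}

\begin{proof}
Call $V_i$ \emph{open} if $x$ has at least two positive coordinates in it.
Call $j$ \emph{active} if the sum of $\alpha_{ji}$ over the open parts exceeds $1$.
If there are $o\geq1$ open parts, then there are fewer than $o$ active indices, and the open parts contain at least $2o$ positive coordinates.
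We can therefore move these coordinates, preserving all $x(V_i)$ and all active $\langle a_j,x\rangle$, until one of them vanishes.
Repeat until no part is open.
After $j$ becomes inactive, $\langle a_j,x\rangle$ changes by at most $1$ in total.
\end{proof}

Finally, we recall two probabilistic tools.

\begin{lemma}[Chernoff bound \cite{JLR}]\label{chernoff}
If $X$ is a sum of independent hypergeometric variables, $\mathbb{E}X\leq\mu$ and $0<\beta\leq1$, then $\Pr(|X-\mathbb{E}X|\geq\beta\mu)\leq2e^{-\beta^2\mu/3}$.
\end{lemma}

\begin{lemma}[Local Lemma \cite{AS}]\label{lll}
Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others.
If $ep(d+1)\leq1$, then with positive probability none occurs.
\end{lemma}

\section{Properties of independent sets in weighted graphs}\label{cycle}

\noindent In this section the partition plays no role.
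Fix a graph $H$ on $V$ and a number $q>0$ with $q\Delta(H)\leq1/2$.
Our goal is the following statement.

\begin{proposition}\label{gamma}
There are conic chains $\Gamma_\sigma$ in $\R^V$ of dimension $|V|-|\sigma|$, one for each independent set $\sigma$, with the following properties.
\begin{itemize}
\item[(a)] $\Gamma=\sum_\sigma\Gamma_\sigma\times\R^\sigma_{\geq0}$ is a cycle in $\R^V\times\R^V$.
\item[(b)] Every $u\in\Gamma_\sigma$ is non-negative on $\sigma$ and satisfies $u(\sigma)\geq q\,u^+(V)$.
\item[(c)] The part of $\Gamma$ over $\R^V_{<0}$ is $\R^V_{<0}\times\{0\}$.
\end{itemize}
\end{proposition}

Fix $\emptyset\neq Z\subseteq W\subseteq V$.
Later $Z$ will consist of vertices of maximum weight.
For $z\in Z$, put
\[
d_z=q\,|N(z)\cap Z|\leq\tfrac12,\qquad c(z)=\frac{q}{1/2+d_z}.
\]
Define $\xi\in\R^W_{\geq0}$ by $\xi_v=1$ for $v\in Z$ and $\xi_v=c(N(v)\cap Z)$ for $v\in W\setminus Z$.
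Since $c(z)\leq2q$, all coordinates of $\xi$ are at most $1$.
Also,
\begin{equation}\label{cost}
q\,\xi(V)=q|Z|+\sum_{z\in Z}c(z)\,q\,|N(z)\cap(W\setminus Z)|
\leq\sum_{z\in Z}c(z)\Big(\tfrac12+d_z+\tfrac12-d_z\Big)=c(Z).
\end{equation}

The first lemma is a weighted form of Meshulam's argument \cite{Mes}.

\begin{lemma}\label{conn}
For every $X\subseteq Z$, the complex $\I(X)$ has no homology in sizes less than $c(X)$.
\end{lemma}

\begin{proof}
We use induction on $|X|$; for $X=\emptyset$ there is nothing to prove.
Choose $z\in X$ with $d_z$ minimum, and let $y_1,\ldots,y_k$ be its neighbours in $X$.
Put $X_i=X\setminus\{y_1,\ldots,y_i\}$.
The complex $\I(X_k)$ is a cone with apex $z$, so it is acyclic.

The quotient $\I(X_{i-1})/\I(X_i)$ is $\I(X_i\setminus N(y_i))$ with all sizes increased by one.
The set $X_i\setminus N(y_i)$ arises from $X$ by deleting a subset of $N(z)\cup N(y_i)$.
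By the choice of $z$, the deleted vertices have total $c$-weight at most
\[
\frac{d_z+d_{y_i}}{1/2+d_z}\leq1.
\]
By induction, no quotient has homology in sizes less than $c(X)$.
The long exact sequences give the same for $\I(X)$.
\end{proof}

Call an independent set $\tau\subseteq W$ \emph{high} if $\xi(\tau)\geq c(Z)$, and \emph{low} otherwise.

\begin{lemma}\label{homotopy}
There is a linear map $h:\I(W)\to\I(W)$, increasing sizes by one, such that for every independent $\sigma\subseteq W$,
\begin{itemize}
\item[(i)] every term $\tau$ of $h\sigma$ satisfies $\tau\setminus Z\subseteq\sigma$, and
\item[(ii)] every term of $\pi\sigma$ is high, where $\pi=\mathrm{id}+\partial h+h\partial$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\tau\setminus Z$ the \emph{outer part} of $\tau$.
We define $h\sigma$ by induction on $|\sigma|$.
Let $f=\sigma+h\partial\sigma$.
Its terms have size $|\sigma|$ and outer parts contained in $\sigma$.
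All terms of $\partial f=\pi\partial\sigma$ are high.
We remove the low terms of $f$ by adding boundaries.

Suppose $f$ has a low term, and choose one whose outer part $\rho$ is as large as possible.
Since $\xi\leq1$ with equality on $Z$, any term whose outer part strictly contains $\rho$ would be low as well.
So there is no such term.
Write the sum of the terms with outer part $\rho$ as $\rho\cdot f_\rho$, where $f_\rho\in\I(Z\setminus N(\rho))$ and the dot means that $\rho$ is added to every term.

The terms of $\partial f$ with outer part $\rho$ are exactly those of $\rho\cdot\partial f_\rho$.
These are subsets of low sets, hence low, and so $\partial f_\rho=0$.
The terms of $f_\rho$ have size less than
\[
c(Z)-\xi(\rho)\leq c(Z\setminus N(\rho)).
\]
By Lemma~\ref{conn}, $f_\rho=\partial g$ for some $g\in\I(Z\setminus N(\rho))$.
Adding $\partial(\rho\cdot g)$ to $f$ removes all terms with outer part $\rho$, and otherwise affects only terms whose outer parts are proper subsets of $\rho$.
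It does not change $\partial f$.

After finitely many steps no low term remains.
Let $h\sigma$ be the sum of the chains $\rho\cdot g$ that were used.
\end{proof}

For an independent set $\sigma$, consider the convex cone
\[
R_\sigma=\{u\in\R^V_{\geq0}:u(\sigma)\geq q\,u(V)\}.
\]
A \emph{mixed chain} on $W$ is a sum $Y=\sum_\sigma Y_\sigma\otimes\sigma$, where $\sigma$ runs over the independent subsets of $W$ and each $Y_\sigma$ is a conic chain in $\R^W_{\geq0}$.
Mixed chains are graded by $\dim Y_\sigma+|\sigma|$.
Their boundary is $d=\partial_1+\partial_2$, where $\partial_1$ and $\partial_2$ act on the first and second factor.
We say that $Y$ \emph{lies in} a set $P$ if every $Y_\sigma$ is contained in $P$.
We call $Y$ \emph{good} if $Y_\sigma\subseteq R_\sigma$ for every $\sigma$.

\begin{lemma}\label{fill}
For $W\neq\emptyset$, every good cycle on $W$ is the boundary of a good chain on $W$.
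\end{lemma}

\begin{proof}
Call a finite union $P$ of polyhedral cones \emph{fillable} if every good cycle lying in $P$ bounds a good chain lying in $P$.
For $\emptyset\neq Z\subseteq W$, let
\[
K_Z=\{u\in\R^W_{\geq0}:u_z\geq u_v\text{ for all }z\in Z,\ v\in W\}.
\]

\noindent{\bf Claim 1.} Each $K_Z$ is fillable.

\medskip

Take $\xi$, $h$ and $\pi$ as above, and note that $\xi\in K_Z$.
If $\tau$ is a term of $h\sigma$ or $\pi\sigma$, then $|\tau|\geq|\sigma|$ and $\tau\setminus\sigma\subseteq Z$.
Hence $u(\tau)\geq u(\sigma)$ for all $u\in K_Z$.
Thus $h$ and $\pi$, acting on the second factor, preserve good chains lying in $K_Z$.

Let $Y$ be a good cycle lying in $K_Z$.
Since $\partial_1Y=\partial_2Y$, we have $d(hY)=Y+\pi Y$.
Every set $\tau$ occurring in $\pi Y$ is high, so $\xi\in R_\tau$ by \eqref{cost}.
By convexity, $(\pi Y)*\xi$ is good and lies in $K_Z$.
By \eqref{join}, its boundary is $\pi Y$.
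So $hY+(\pi Y)*\xi$ is the required chain.

\medskip

\noindent{\bf Claim 2.} If $P$, $Q$ and $P\cap Q$ are fillable, then so is $P\cup Q$.

\medskip

Let $Y$ be a good cycle lying in $P\cup Q$.
Subdivide so that $P$, $Q$ and all $Y_\sigma$ are made of cones of one fan.
Let $Y'$ consist of the terms of $Y$ whose cones are contained in $P$.
Then $Y''=Y+Y'$ lies in $Q$, and $dY'=dY''$ is a cycle lying in $P\cap Q$.
This cycle is good: $\partial_1Y'$ is good, and $\partial_2Y'$ consists of some of the terms of the good chain $\partial_2Y=\partial_1Y$.
So $dY'=dB$ for a good chain $B$ lying in $P\cap Q$.
Now fill the good cycles $Y'+B$ and $Y''+B$ in $P$ and $Q$, respectively, and add the results.

\medskip

We have $K_Z\cap K_{Z'}=K_{Z\cup Z'}$.
By Claims 1 and 2 and induction on $k$, every union of $k$ sets of the form $K_Z$ is fillable.
This includes $\R^W_{\geq0}=\bigcup_{z\in W}K_{\{z\}}$.
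\end{proof}

\begin{proof}[Proof of Proposition~\ref{gamma}]
We construct good chains $Y_W=\sum_\sigma Y_{W,\sigma}\otimes\sigma$ on $W$, of degree $|W|$, such that
\begin{equation}\label{rec}
Y_\emptyset=\{0\}\otimes\emptyset,\qquad dY_W=\sum_{v\in W}Y_{W\setminus\{v\}}.
\end{equation}
Suppose this has been done for the proper subsets of $W\neq\emptyset$.
The sum in \eqref{rec} is good.
It is a cycle, because each $Y_{W\setminus\{v,v'\}}$ occurs twice in its boundary.
So Lemma~\ref{fill} provides $Y_W$.

Put
\[
\Gamma_\sigma=\sum_{W\supseteq\sigma}Y_{W,\sigma}\times\R^{V\setminus W}_{\leq0}.
\]
Properties (b) and (c) are immediate.
For (a), note that $\sigma\mapsto\R^\sigma_{\geq0}$ commutes with boundaries.
Under this identification,
\[
\partial\Gamma=\sum_W(dY_W)\times\R^{V\setminus W}_{\leq0}+\sum_W\sum_{v\notin W}Y_W\times\R^{V\setminus(W\cup\{v\})}_{\leq0},
\]
and the two sums cancel by \eqref{rec}.
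\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\noindent We first prove a one-sided version.

\begin{theorem}\label{oneside}
In the setting of Theorem~\ref{main}, suppose that $t=1$ and all $a_j$ are non-negative.
Then some independent transversal $T$ satisfies $a_j(T)\leq a_j(V)/s+7s/\epsilon$ for all $j$.
\end{theorem}

\begin{proof}
Put $\gamma=\epsilon/2$, $q=(1+\gamma)/s$ and $K=2s/\gamma$.
Then $q\Delta(H)\leq1/2$, so Proposition~\ref{gamma} gives a cycle $\Gamma$.
Let $\alpha_{ji}=\max_{V_i}a_j$.
For $u,x\in\R^V$, define
\[
M_i=\max_{v\in V_i}u_v^+,\qquad
\theta_j=1+\frac1K\sum_i\alpha_{ji}M_i,\qquad
\chi_{ji}=\Big(1-\frac{M_i}{\theta_j}\Big)^+,
\]
and
\[
L_j(u,x)=\sum_i\chi_{ji}\sum_{v\in V_i}a_j(v)x_v.
\]
Thus $L_j$ is a version of $\langle a_j,x\rangle$ that ignores the parts on which $u$ is unusually large.
From $1-\chi_{ji}\leq M_i/\theta_j$ and $\sum_j\alpha_{ji}\leq1$ we get
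\begin{equation}\label{two}
\sum_i\alpha_{ji}(1-\chi_{ji})\leq K,\qquad
\sum_j\theta_j\leq|J|+\frac{\gamma}{2s}\,u^+(V).
\end{equation}

Let $D=|V|+r+|J|$.
On the conic $D$-cycle $\widetilde\Gamma=\Gamma\times\R^r\times\R^J$, define a continuous semialgebraic map $F(u,x,y,z)=(w,b,f)\in\R^D$ by
\begin{align*}
w_v&=u_v-y_i^++\sum_jz_j^+a_j(v)\qquad(v\in V_i),\\
b_i&=x(V_i)-y_i^-,\\
f_j&=L_j(u,x)+z_j^-.
\end{align*}
Here $y_i^+$ and $z_j^+$ are the prices mentioned in the introduction.

Let $\iota=\gamma/(4rs)$ and $f_j^0=a_j(V)/s+1\leq r+1$.
Consider the overlapping open boxes
\begin{align*}
\Omega_1&=(-2,-1)^V\times(-1,2)^r\times(2r+1,2r+2)^J,\\
\Omega_2&=(-2,-1)^V\times(1,1+\iota)^r\times\prod_j(f_j^0,2r+2).
\end{align*}
Their union $\Omega$ is connected.
We will compute the degree of $F$ in $\Omega_1$ and use it in $\Omega_2$.

Suppose $(u,x)\in\Gamma_\sigma\times\R^\sigma_{\geq0}$ and $F(u,x,y,z)\in\Omega$.
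If $y_i\leq0$, then $u$ is negative on $V_i$, so $\sigma\cap V_i=\emptyset$.
If $y_i>0$, then $x(V_i)=b_i$.
In both cases
\begin{equation}\label{rows}
x(V_i)=b_i^+<2,\qquad y_i^-=b_i^-<1 .
\end{equation}
Hence $0\leq L_j(u,x)\leq2r$ and $z_j^-<2r+2$.
If the image is in $\Omega_1$, then every $z_j$ is negative.

Call $(u,\sigma)$ \emph{regular} if the linear map
\begin{equation}\label{lin}
x\longmapsto\big((x(V_i))_{i\in[r]},\ (L_j(u,x))_{j\in J}\big)
\end{equation}
is injective on $\R^\sigma$.

\medskip

\noindent{\bf Claim 1.}
The points $(u,x,y,z)$ as above for which $(u,\sigma)$ is regular form a bounded set.

\medskip

In this claim $O(1)$ may depend on $H$, $\epsilon$ and the $a_j$.
The matrix of \eqref{lin} has a non-zero minor of order $|\sigma|$.
So we can assign distinct rows to the vertices of $\sigma$, with each vertex having a non-zero entry in its row.
All but at most one of the vertices of $\sigma\cap V_i$ receive rows $j\in J$.
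For each such row we have $\chi_{ji}>0$, and hence $M_i<\theta_j$.

Let $\mu_i$ be the minimum of $u$ on $\sigma\cap V_i$, or $0$ if this set is empty.
Then
\[
u(\sigma)\leq\sum_i\mu_i+\sum_i(|\sigma\cap V_i|-1)^+M_i\leq\sum_i\mu_i+\sum_j\theta_j.
\]
Put $A=u^+(V)/s$.
By Proposition~\ref{gamma}(b) and \eqref{two},
\begin{equation}\label{key}
(1+\gamma/2)A\leq\sum_i\mu_i+|J|.
\end{equation}
Let $B=\sum_jz_j^+$.
The definition of $w$ gives $y_i^+\leq sA+B+2$ and $u_v\geq-B-2$.
So it suffices to bound $A$ and $B$.

Suppose the image is in $\Omega_1$.
Then $B=0$, and $u$ varies by less than $1$ on each part.
Thus $\sum_i\mu_i\leq A+r$, and \eqref{key} bounds $A$.

Suppose the image is in $\Omega_2$.
Since $x(V_i)=b_i>1$ and $u\geq0$ on $\sigma$, we have $\sum_i\mu_i\leq\langle u,x\rangle$.
Let $p$ be the vector with all coordinates $1/s$, so that $\langle u,p\rangle\leq A$.
If $z_j>0$, then
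\[
\langle a_j,x\rangle\geq L_j(u,x)=f_j>\langle a_j,p\rangle+1.
\]
Therefore
\begin{align*}
\langle u,x-p\rangle
&=\langle w,x-p\rangle+\sum_iy_i^+(b_i-1)-\sum_jz_j^+\langle a_j,x-p\rangle\\
&\leq\iota r(sA+B)-B+O(1)\\
&\leq\frac\gamma4A-\frac34B+O(1).
\end{align*}
With \eqref{key}, this gives $\gamma A/4+3B/4=O(1)$, proving Claim 1.

\medskip

Let $C$ be the intersection of $\widetilde\Gamma$ with a cube centred at the origin.
Take the cube large enough to contain the set in Claim 1 in its interior, and to have half-side greater than $2r+2$.
Since $\widetilde\Gamma$ is a conic cycle, $\partial C$ lies on the surface of the cube.

\medskip

\noindent{\bf Claim 2.}
The set $F(\partial C)\cap\Omega$ has dimension at most $D-2$.

\medskip

Fix $\sigma$, and consider the points of $\Gamma_\sigma\times\R^\sigma_{\geq0}\times\R^r\times\R^J$ that lie on the surface of the cube and are mapped into $\Omega$.
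Those with $x_v=0$ for some $v\in\sigma$ form a set of dimension at most $D-2$.
The others form a semialgebraic set $X$ of dimension at most $D-1$.

At a point of $X$, the pair $(u,\sigma)$ is not regular, by Claim 1.
So we may move $x$ slightly along a non-zero vector of $\R^\sigma$ in the kernel of \eqref{lin}.
This does not change $F$.
By \eqref{rows}, no coordinate of $x$ reaches the surface of the cube, so the point stays in $X$.
Thus all non-empty fibres of $F|_X$ are infinite, and $\dim F(X)\leq D-2$.
This proves Claim 2.

\medskip

By Claim 2, $\Omega\setminus F(\partial C)$ is connected, so the degree of $F|_C$ is constant on it.
A point $(w,b,f)\in\Omega_1$ with all $b_i<0$ has the unique preimage $(w,0,b,-f)$.
By Proposition~\ref{gamma}(c), near this preimage $C$ is a $D$-ball on which $F$ is an affine isomorphism.
So the degree is $1$.

In particular, some $(u,x,y,z)\in C$ is mapped to a point of $\Omega_2$ with $f_j<f_j^0+1$ for all $j$.
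Put $\hat x_v=x_v/b_i$ for $v\in V_i$.
The support of $\hat x$ is independent, $\hat x(V_i)=1$ for all $i$, and $\hat x\leq x$.
By \eqref{two},
\[
\langle a_j,\hat x\rangle\leq L_j(u,\hat x)+K\leq f_j+K\leq\frac{a_j(V)}{s}+K+2.
\]
Lemma~\ref{round} now gives the required transversal, since $K+3\leq7s/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $t=0$, apply Theorem~\ref{haxell}.
Otherwise rescale so that $t=1$.
Put $\alpha_{ji}=\max_{V_i}|a_j|$, and replace $a_j$ by the two non-negative functions equal to $(\alpha_{ji}\pm a_j)/4$ on $V_i$.
The new family satisfies the hypothesis of Theorem~\ref{oneside}.
On any transversal $T$, these two functions deviate from their averages by $\pm(a_j(T)-a_j(V)/s)/4$.
So Theorem~\ref{oneside} gives the result, with error at most $28s/\epsilon$.
\end{proof}

\section{Applications}\label{apps}

\begin{proof}[Proof of Corollary~\ref{fair}]
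The case $n=1$ is trivial.
For $n\geq2$, the graph $H$ of non-edges between different parts has $\Delta(H)\leq(n-1)/2$, so $n\geq(2+2/n)\Delta(H)$.
Each part meets at most $nt$ members of $\cS$.
Apply Theorem~\ref{main} to their indicator functions.
\end{proof}

We prove Theorem~\ref{packing} in rounds, as in R\"{o}dl's semi-random method \cite{Rodl}.
Within a round, the cliques are chosen by Theorem~\ref{main}.

Assume that $\epsilon<1/2$ and $n$ is large.
From now on, implicit constants depend only on $\epsilon$ and $t$.
Let $H_c$ be the graph of non-edges of $G_c$ between different parts, so that $\Delta(H_c)\leq(1/2-\epsilon)n$.
Append edgeless graphs to obtain a list $H_1,\ldots,H_n$.
By splitting the members of $\cS$, we may assume that their sizes lie between $n^2$ and $2n^2$.

Let $\cP$ consist of the parts and the members of $\cS$.
Let $\cN$ be the family of all neighbourhoods $N_{H_c}(v)$, counted with repetition.
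Each vertex lies in at most $n^2$ members of $\cN$.
Put
\[
s=\lceil\log^2n\rceil,\qquad\lambda=n^{-1/10},\qquad t_j=n^{2-j/20}\quad(0\leq j\leq41).
\]
A \emph{layer} is a set $R$ with exactly $s$ vertices in each part such that $|N\cap R|\leq(1/2-\epsilon/4)s$ for all $N\in\cN$.

\begin{lemma}\label{layers}
Let $m=\ell s$ for a positive integer $\ell$.
Suppose $U\subseteq V$ satisfies
\[
m\leq|U\cap V_i|\leq(1+100\lambda)m,\qquad
|N\cap U|\leq\frac{1-\epsilon}{2}\,m,\qquad
|S\cap U|\geq\frac{nm}{2}
\]
for all $i\in[r]$, $N\in\cN$ and $S\in\cS$.
Then $U$ contains $\ell$ disjoint layers, each of which meets every $S\in\cS$ in $(1+O(\lambda))|S\cap U|/\ell$ vertices.
\end{lemma}

\begin{proof}
Independently for each $i$, choose a uniformly random sequence of $\ell$ disjoint $s$-subsets of $U\cap V_i$.
Let $R_c$ be the union of the $c$-th subsets.
Then $\mathbb{E}|N\cap R_c|\leq(1-\epsilon)s/2$ and
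\[
\mathbb{E}|S\cap R_c|=(1+O(\lambda))|S\cap U|/\ell\geq n.
\]
By Lemma~\ref{chernoff}, each required estimate fails with probability $e^{-\Omega(s)}$.
Each depends on the choices in at most $2n^2$ parts, and each part is involved in $O(n^4)$ estimates.
So Lemma~\ref{lll} applies.
\end{proof}

There are too many neighbourhoods to apply Theorem~\ref{main} to each of them.
We apply it instead to weighted sums of neighbourhoods.

\begin{lemma}\label{step}
Let $U$ be the union of disjoint layers $R_1,\ldots,R_\ell$.
Suppose that $m=\ell s\geq n^{0.9}$ and $|P\cap U|\geq m$ for all $P\in\cP$.
For $0\leq j\leq40$, let $\cN_j\subseteq\cN$ cover each vertex of $U$ at most $t_j$ times.
Assign one of the graphs $H_1,\ldots,H_n$ to each layer.
Then each $R_c$ contains an independent transversal $T_c$ of its graph such that the following hold.
\begin{itemize}
\item[(i)] $|S\cap T_c|=|S\cap R_c|/s+O(s^2)$ for all $c$ and all $S\in\cS$.
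\item[(ii)] Call $N\in\cN$ \emph{missed} if $|N\cap\bigcup_cT_c|<|N\cap U|/s-\lambda\ell$.
For all $P\in\cP$ and all $j$,
\[
\sum_{N\in\cN_j\ \mathrm{missed}}|N\cap P\cap U|\leq\lambda^2t_j|P\cap U|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Split the layers into at most $\lceil\sqrt\ell\rceil$ batches of at most $\lceil\sqrt\ell\rceil$ layers, and treat the batches in turn.
For a batch, let $R$ be the union of its layers and $T$ the union of the transversals chosen in them.
Put
\[
E_N=|N\cap R|/s-|N\cap T|=O(s\sqrt\ell).
\]
Let $D_N$ be the sum of $E_N$ over the batches already treated, so that $D_N\leq\ell$.

Write $w_{PN}=|N\cap P\cap U|$.
Then
\[
\sum_{P\in\cP}w_{PN}\leq(t+1)m,\qquad\sum_{N\in\cN_j}w_{PN}\leq t_j|P\cap U|.
\]
For $v$ in the current batch, define
\[
a_{Pj}(v)=\frac{1}{t_jm\ell}\sum_{N\in\cN_j:\ v\in N}w_{PN}D_N^+.
\]
We have $\sum_Pa_{Pj}(v)\leq t+1$ for every $v$ and $j$.

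Form the disjoint union of the graphs induced on the layers of the batch by their assigned graphs, with the sets $R_c\cap V_i$ as parts.
Its maximum degree is at most $s/(2+\epsilon)$.
Apply Theorem~\ref{main} to the functions $a_{Pj}$ and the indicator functions of the sets $S\cap R_c$.
At each vertex these non-negative functions sum to $O(1)$, so their maxima on each part sum to $O(s)$.
Hence all errors are $O(s^2)$.
This gives (i), and also
\[
\sum_{N\in\cN_j}w_{PN}D_N^+E_N=O(s^2t_jm\ell).
\]

Since $((D+E)^+)^2\leq(D^+)^2+2D^+E+E^2$, each batch increases
\[
\Phi_{Pj}=\sum_{N\in\cN_j}w_{PN}(D_N^+)^2
\]
by at most $O(s^2t_j\ell|P\cap U|)$.
So at the end $\Phi_{Pj}=O(s^2t_j\ell^{3/2}|P\cap U|)$.
A missed set has final value $D_N>\lambda\ell$.
The sum in (ii) is therefore $O(s^2\ell^{-1/2}\lambda^{-2})\,t_j|P\cap U|$.
This is small enough, because $\ell\geq n^{0.9}/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
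Start with $U=V$ and $m=s\lfloor n/s\rfloor$.
The \emph{level} of $N\in\cN$ is the number of rounds in which it has been missed so far.
Let $\cN_j$ be the family of sets of level $j$.
While $m\geq n^{0.9}$, perform the following round with $\ell=m/s$.
\begin{itemize}
\item[(1)] Apply Lemma~\ref{layers}, and replace $U$ by the union of the layers.
\item[(2)] Apply Lemma~\ref{step} to the next $\ell$ graphs of the list, and remove the resulting transversals from $U$.
\item[(3)] Discard every vertex that, for some $j\leq40$, lies in more than $\lambda t_j$ members of $\cN_j$ missed in this round.
\item[(4)] Update the levels, and replace $m$ by $s\lfloor(1-1/s-41\lambda)\ell\rfloor$.
\end{itemize}
There are at most $s\log n$ rounds.
We check by induction that the hypotheses of both lemmas hold in each of them.

By (3), a surviving vertex lies in at most $(s\log n)\lambda t_j\leq t_{j+1}$ sets of level $j+1$.
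As $t_{41}<1$, a set of level $41$ is disjoint from $U$ and is never missed again.
Thus each set is missed at most $41$ times.

By Lemma~\ref{step}(ii), step (3) discards at most $41\lambda|P\cap U|$ vertices of each $P\in\cP$, where $U$ is the set after step (1).
So the part sizes satisfy the hypothesis of Lemma~\ref{layers} for the new value of $m$.

A round multiplies $m$ by $1-1/s+O(\lambda)$.
It increases $|N\cap U|/m$ by at most $O(\lambda)$ if $N$ is not missed, and by at most $O(1/s)$ if $N$ is missed.
Hence, between rounds,
\[
\frac{|N\cap U|}{m}\leq\frac12-\epsilon+O(\lambda s\log n+1/s)\leq\frac{1-\epsilon}{2}.
\]

Let $S\in\cS$.
By Lemma~\ref{layers}, Lemma~\ref{step}(i) and the bound on the discarded vertices, a round multiplies $|S\cap U|$ by $1-1/s+O(\lambda)$.
Hence
\[
\frac{|S\cap U|}{m}=(1+O(\lambda s\log n))\frac{|S|}{n}\geq\frac n2,
\]
both between rounds and after step (1).
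This verifies the remaining hypotheses.
With Lemma~\ref{layers} and Lemma~\ref{step}(i), it also shows that every chosen transversal meets $S$ in $(1+o(1))|S|/n$ vertices.

Finally, each round wastes $O(\lambda n)$ vertices of each part, and $O(n^{0.9})$ vertices of each part remain at the end.
So we obtain at least $n-O(n^{0.9}s\log n)\geq k$ disjoint transversals.
The first $k$ of them are the required cliques of $G_1,\ldots,G_k$.
\end{proof}

\end{document}
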